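\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\tD}{\widetilde D}
\newcommand{\eps}{\varepsilon}

\title[Absorbing time from general initial permutations]{Absorbing time of the oriented swap process from general initial permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The absorbing time of the oriented swap process started from the identity has GOE Tracy--Widom fluctuations, by a theorem of Bufetov, Gorin, and Romik. We find all its limit laws for arbitrary initial permutations, provided that the absorbing time macroscopically exceeds the number of steps that any one particle must make in one direction. After an explicit centering the fluctuations are tight on the scale $N^{1/3}$, and every limit is the maximum of a constant and of independent variational problems for the Airy sheet. As a consequence we characterize the initial permutations for which the GOE theorem remains true. For a uniformly random initial permutation, which violates the proviso, we prove a Gumbel limit on the scale $\sqrt{N/\log\log N}$. The main tool is a decoupling inequality for the colored TASEP.
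\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma\in\mathfrak S_N$, and put a particle with label $\sigma(i)$ at each site $i$ of $\{1,\dots,N\}$. Every pair of adjacent sites carries an independent rate $1$ Poisson clock. When the clock rings, the two particles are exchanged if the smaller label is on the left, and stay put otherwise. This is the \emph{oriented swap process} of Angel, Holroyd, and Romik \cite{AHR}, also known as the colored TASEP on an interval. It sorts the labels into decreasing order, and we write $T(\sigma)$ for the \emph{absorbing time} at which the sorting is complete. Let $F_1$ and $F_2$ be the GOE and GUE Tracy--Widom distributions. The following result answered a question of \cite{AHR}.

\begin{theorem}[\cite{BGR}]\label{thm:BGR}
As $N\to\infty$, $\ (T(\mathrm{id})-2N)/(2N)^{1/3}\xrightarrow{d}F_1$.
\end{theorem}

Its proof is a distributional identity with last passage percolation, a special case of a conjecture of \cite{BCGR}. Zhang \cite{Z1} later proved the whole conjecture, and with it the joint asymptotics of the last swap times. There are analogues of Theorem \ref{thm:BGR} in type B \cite{He} and for the worst-case mixing of the partially asymmetric process \cite{Z2}. These results concern the extremal initial permutation. For other initial data, the closest works that we know deal with the mixing of a single species: Labb\'e and Lacoin \cite{LL} found the leading order, and Henriquez Bernal and Nejjar \cite{HN} studied limit profiles.

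Our subject is $T(\sigma)$ for general $\sigma$. For $z=(a,k)\in\{0,\dots,N\}^2$ put
$$
p(z)=\#\{i\le a:\sigma(i)\le k\},\qquad q(z)=\#\{i>a:\sigma(i)>k\}.
$$
Call $z$ \emph{active} if $p(z)q(z)\ge1$, and for such $z$ define
\begin{equation}\label{eq:mu}
\mu=(\sqrt p+\sqrt q)^2,\qquad \kappa=\mu^{2/3}(pq)^{-1/6}.
\end{equation}
Let $\Lambda=\max\mu$ and $\Delta=\max\max(p,q)$, both over the active points. We will see that $T(\sigma)=\Lambda+o(N)$ for every $\sigma$. The number $\Delta$ is the largest number of steps in one direction that a single particle has to make. Our hypothesis on a sequence $\sigma_N\in\mathfrak S_N$ is
\begin{equation}\label{eq:H}
\liminf_{N\to\infty}\frac{\Lambda(\sigma_N)-\Delta(\sigma_N)}{N}>0 .
\end{equation}
Since $\Delta<N$, it holds whenever $\liminf\Lambda/N>1$. The identity has $\Lambda/N\to2$.

The correct centering is in general larger than $\Lambda$. Cut $\{0,\dots,N\}^2$ into boxes $B$ of side $\lceil N^{2/3}\rceil$, and let $G(s)=\exp(-\frac43s^{3/2})$. For a set $S$ of active points and $t\ge\max_S\mu$ put
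$$
Z_S(t)=\sum_{B}\ \max_{z\in B\cap S}\,G\Bigl(\frac{t-\mu(z)}{\kappa(z)}\Bigr),
$$
where boxes that miss $S$ contribute $0$. Let $\Theta(S)$ be the unique solution of $Z_S(t)=1$, with $\Theta(\varnothing)=-\infty$. We write $\Theta$ for the value on the set of all active points, and $S_K$ for the set of active points with $\mu\le\Theta-KN^{1/3}$.

The limit law depends on the shape of $\mu$ near the level $\Theta$. We say that $(\sigma_N)$ has the \emph{profile} $(\gamma,(\kappa_j,f_j)_{j\in J})$, with $J$ countable and possibly empty, if there are active points $z^j=z^j_N$, $j\in J$, with the following properties as $N\to\infty$.
\begin{enumerate}[(P1)]
\item $\Theta-\mu(z^j)=O(N^{1/3})$ for each $j$, and $|z^i-z^j|/N^{2/3}\to\infty$ for $i\ne j$.
\item For each $K$ there is a finite set $J_K\subset J$ such that all active points outside $S_K$ lie within distance $O(N^{2/3})$ of $\{z^j:j\in J_K\}$.
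\item $\kappa(z^j)/N^{1/3}\to\kappa_j$. Moreover, with $\beta^j=2\mu(z^j)/\kappa(z^j)$, the functions
$$f^j_N(x,y)=N^{-1/3}\bigl(\mu(z^j+\beta^j(x,-y))-\Theta\bigr),$$
set to $-\infty$ away from active points, hypo-converge to $f_j$. That is, $\limsup f_N^j(w_N)\le f_j(w)$ whenever $w_N\to w$, and every $w$ has a sequence $w_N\to w$ with $f^j_N(w_N)\to f_j(w)$.
\item $\gamma=\lim_{K\to\infty}\lim_{N\to\infty}(\Theta(S_K)-\Theta)/N^{1/3}\in[-\infty,0]$.
\end{enumerate}
Let $\cS$ be the Airy sheet of \cite{DOV}, and let $\A(x,y)=\cS(x,y)+(x-y)^2$ be its stationary version. Here is our main result.

\begin{theorem}\label{thm:main}
Let $\sigma_N\in\mathfrak S_N$ be any sequence satisfying \eqref{eq:H}. Then $(T(\sigma_N)-\Theta)/N^{1/3}$ is tight, and every subsequence has a further subsequence with a profile. Along any subsequence with profile $(\gamma,(\kappa_j,f_j)_{j\in J})$,
\begin{equation}\label{eq:main}
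\frac{T(\sigma_N)-\Theta}{N^{1/3}}\xrightarrow{d}\max\Bigl\{\gamma,\ \sup_{j\in J}\ \sup_{x,y\in\R}\bigl[\kappa_j\A_j(x,y)+f_j(x,y)\bigr]\Bigr\},
\end{equation}
where the $\A_j$ are independent copies of $\A$.
\end{theorem}

The identity has one peak, with $f_1$ finite only on a line, and $\gamma=-\infty$. The opposite extreme also occurs. For even $N$, list the labels $\le N/2$ in decreasing order, and likewise the labels $>N/2$. Interleave the lists so that the $p$th small label from the left has $\min(N/2,\lfloor(\sqrt N-\sqrt p)^2\rfloor)$ large labels to its right. Then $\Delta\le N/2$, $\Lambda=N+O(1)$, and order $N^{1/3}$ boxes contain a point with $\mu=N+O(1)$. Hence $\Theta-\Lambda$ is of order $N^{1/3}(\log N)^{2/3}$, $J$ is empty, and $T=\Theta+o(N^{1/3})$ in probability.

Theorem \ref{thm:main} gives the exact range of validity of Theorem \ref{thm:BGR}.

\begin{corollary}\label{cor:GOE}
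Let $\sigma_N\in\mathfrak S_N$ be any sequence. Then $(T(\sigma_N)-2N)/(2N)^{1/3}\xrightarrow{d}F_1$ if and only if for every $x\in\R$ there are integers $a_N=N/2+xN^{2/3}+o(N^{2/3})$ with
$$\#\{i\le a_N:\ \sigma_N(i)>a_N\}=o(N^{1/3}).$$
\end{corollary}

For example, reversing consecutive blocks of length $m_N$ in the identity amounts to having $m_N$ particles of each color. The conclusion of Theorem \ref{thm:BGR} survives exactly when $m_N=o(N^{2/3})$.

The hypothesis \eqref{eq:H} cannot be dropped, and the constant $1$ in $\liminf\Lambda/N>1$ is optimal. Indeed, $\sigma=(1,N,N-1,\dots,2)$ has $\Lambda/N\to1$, and $T(\sigma)$ is a sum of $N-1$ exponential variables. A typical permutation also has $\Lambda/N\to1$, and obeys a law of a different kind.

\begin{theorem}\label{thm:unif}
Let $\sigma_N$ be uniform on $\mathfrak S_N$ and independent of the clocks, and let $\ell=\log\log N$. For every $x\in\R$,
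$$
\PP\Bigl(\sqrt{2\ell}\;\frac{T(\sigma_N)-N}{\sqrt N}-2\ell-\tfrac12\log\ell+\tfrac12\log\pi\le x\Bigr)\longrightarrow\exp(-e^{-x}).
$$
\end{theorem}

Two questions are left open. We do not classify the limit laws of deterministic sequences that violate \eqref{eq:H}. And when the limit in \eqref{eq:main} is constant, we do not identify the smaller fluctuations.

The proof writes $T(\sigma)$ as a maximum of dependent passage times, one for each active point. For the identity, the points that matter lie on a line, and shift invariance computes their joint law. In general they may fill a two-dimensional region, so we use estimates in place of an exact identity. The variational formula behind this representation is classical; see \cite{DZ} for the metric form and \cite{De} for its use with permutations. Near one point the limit is the Airy sheet, as Aggarwal, Corwin, and Hegde \cite{ACH} proved for a fixed direction. We need directions that vary with $N$, and obtain them from \cite{DNV1,DZ} using ideas of \cite{DOV,DV}. The main new steps are the decoupling inequality of Proposition \ref{prop:dec} and the sharp threshold of Proposition \ref{prop:dust}. Their geometric ingredients, namely moving endpoints and confining geodesics to tubes, are familiar from last passage percolation \cite{BSS,CFP}.

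\section{Decoupling}

\subsection{Paths and one-point estimates}

Let $\Pi$ be a rate $1$ Poisson process on $\Z\times\R$. A point $(x,r)\in\Pi$ is a ring of the clock on the edge $(x,x+1)$ at time $r$. A \emph{path} is a curve that contains no ring and consists of finitely many horizontal segments and upward vertical segments, the latter lying in $\Z\times\R$. Its \emph{length} is the total length of the horizontal segments. Let $D(a,r;b,r')$ be the least length of a path from $(a,r)$ to $(b,r')$. We use it only at deterministic times, at which almost surely no clock rings. The function $D$ satisfies the triangle inequality, is $1$-Lipschitz in $a$ and in $b$, and increases with $\Pi$. Its law is invariant under translations and under reversal of space or time.

Encode a TASEP configuration by a height function, with $h(x)-h(x-1)=-1$ if there is a particle at $x$ and $+1$ otherwise. A ring at $x$ replaces $h(x)$ by $1+\min(h(x-1),h(x+1))$. The right side of
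\begin{equation}\label{eq:var}
h_t(b)=\min_a\,[h_0(a)+D(a,0;b,t)]
\end{equation}
evolves by the same rule, so \eqref{eq:var} holds. In particular $D(a,0;b,t)=b-a+2H$, where $H$ counts the particles strictly to the right of $b$ in the TASEP started with particles at all sites $\le a$.

Let $L(u\to u')$ be the last passage time in $\Z^2$ with independent $\mathrm{Exp}(1)$ weights, and let $L(p,q)=L((1,1)\to(p,q))$. Apply the usual correspondence between TASEP and last passage percolation to $h_0(x)=\min_i(h_i+|x-a_i|)$. For finitely many integers $h_i\equiv a_i$ and $h_j'\equiv b_j\pmod 2$, it gives
\begin{equation}\label{eq:LPP}
\PP\bigl(D(a_i,0;b_j,t)\ge h_j'-h_i\ \ \forall i,j\bigr)=\PP\bigl(\max_{i,j}L(u_i\to u_j')\le t\bigr),
\end{equation}
where $u_i=(\frac{h_i+a_i}2+1,\frac{h_i-a_i}2+1)$ and $u_j'=(\frac{h_j'+b_j}2,\frac{h'_j-b_j}2)$. In particular, $\PP(D(a,0;b,t)<p+q)=\PP(L(p,q)>t)$ if $p,q\ge1$ and $q-p=b-a$.

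By \cite{J1}, $L(p,q)$ is distributed as the squared norm of a $p\times q$ standard complex Gaussian matrix. Let $\mu,\kappa$ be as in \eqref{eq:mu} and $\bar F_2=1-F_2$. We quote two estimates. For all $p,q\ge1$ and $u\ge0$,
\begin{equation}\label{eq:T1}
\PP\bigl(|\sqrt{L(p,q)}-\sqrt\mu\,|>u\min(p,q)^{-1/6}\bigr)\le Ce^{-cu}.
\end{equation}
This is a weak form of \cite[Theorem 2]{LR}, supplemented by Gaussian concentration for deviations larger than a constant multiple of $\sqrt\mu$. For $p/q$ in a compact subset of $(0,\infty)$, $p$ large, and $s$ bounded below,
\begin{equation}\label{eq:T2}
\bigl|\PP(L(p,q)>\mu+\kappa s)-\bar F_2(s)\bigr|\le Cp^{-2/3}e^{-s}.
\end{equation}
This is the zeroth order case of the Laguerre expansion in \cite[Section 3]{Bo}; the rate is due to El Karoui \cite{EK}. We also use the tail $\bar F_2(s)\sim G(s)/(16\pi s^{3/2})$ as $s\to\infty$.

Fix $\eps>0$, and call a pair $(a,b)$ \emph{admissible} at time $t$ if its slope $v=(b-a)/t$ satisfies $|v|\le1-\eps$. In this section $t$ is large, and the constants $c,C>0$ depend only on $\eps$. When a proof changes a slope by $o(1)$, we tacitly halve $\eps$. Put
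$$
M=\tfrac12(1+v^2)t,\qquad \chi=2^{-1/3}(1-v^2)^{2/3}t^{1/3},\qquad \beta=\sqrt{2t\chi},\qquad \xi_t(a,b)=\frac{M-D(a,0;b,t)}{\chi}.
$$
If $q-p=b-a$ and $t=\mu$, then $M=p+q$, $\chi=\frac12(1-v^2)\kappa$, and $\beta=2\mu/\kappa$. Also $\partial_tM=\frac12(1-v^2)$ at fixed $b-a$. So for $|t-\mu|\le t^{1/3}\log^4t$,
\begin{equation}\label{eq:dict}
\{D(a,0;b,t)<p+q\}=\{\xi_t(a,b)>s\}\quad\text{with}\quad s=\frac{t-\mu}\kappa+O(t^{-1/2}).
\end{equation}
For admissible pairs, \eqref{eq:T1} and \eqref{eq:T2} therefore give
\begin{align}
\PP(|\xi_t(a,b)|>u)&\le Ce^{-cu},&& u\ge0,\label{eq:D1}\\
\PP(\xi_t(a,b)>s)&=\bar F_2\bigl(s+O(t^{-1/3})\bigr)+O(t^{-2/3}e^{-s}),&& s_0\le s\le\log^3t,\label{eq:D2}
\end{align}
for any fixed $s_0$, on which the error terms may depend. In \eqref{eq:D1} the range $u\le ct^{2/3}$ comes from \eqref{eq:T1}. Larger $u$ are covered by monotonicity and by the bound $0\le D-|b-a|\le2\,\#(\Pi\cap(\{a\}\times[0,t]))$.

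Given a slope $v$, we subtract a linear function from $D$ and set
$$
\tD(a,r;b,r')=D(a,r;b,r')-v(b-a)-\tfrac12(1-v^2)(r'-r).
$$
It still satisfies the triangle inequality. For any admissible $(a,b)$, whose own slope may differ from $v$,
\begin{equation}\label{eq:tilt}
\tD(a,0;b,t)=\frac{(b-a-vt)^2}{2t}-\chi\,\xi_t(a,b).
\end{equation}

\subsection{Maxima over boxes}

\begin{lemma}\label{lem:sand}
Let $|v|\le1-\eps$, let $\delta$ be large, $d=\lfloor v\delta\rfloor$, and $a_0,b_0\in\Z$. With probability at least $1-Ce^{-cu}$, for all $a,b$ with $|a-a_0|,|b-b_0|\le\delta^{2/3}$,
$$
\tD(a_0-d,-\delta;b_0+d,t+\delta)-u\delta^{1/3}\le\tD(a,0;b,t)\le\tD(a_0+d,\delta;b_0-d,t-\delta)+u\delta^{1/3}.
$$
The second inequality requires $\delta<t/2$.
\end{lemma}

\begin{proof}
By the triangle inequality and the symmetry $(x,r)\mapsto(-x,-r)$, it suffices to show, for large $u$, that
$$
\PP\Bigl(\max_{|b-d|\le\delta^{2/3}}\tD(0,0;b,\delta)>Cu\delta^{1/3}\Bigr)\le Ce^{-cu}.
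$$
Let $m$ be the largest integer with $8^{-m}\delta\ge\delta^{3/8}$. Level $0$ is the origin. For $1\le j\le m$, level $j$ consists of the sites $\lfloor vr_j+i4^{-j}\delta^{2/3}\rfloor$, $|i|\le4^j$, at time $r_j=(1-8^{-j})\delta$. Join each point of level $j$ to the point of level $j-1$ that is nearest in the coordinate $x-vr$. Join each point of level $m$ to time $\delta$ in the direction $v$, and count these edges as belonging to level $m$.

By \eqref{eq:D1} and \eqref{eq:tilt}, an edge of level $j$ has $\tD\le uj2^{-j}\delta^{1/3}$ outside an event of probability $Ce^{-cuj}$. There are $O(4^j)$ such edges, so all these bounds hold with probability $1-Ce^{-cu}$. Add them along a branch. Every $b$ is within $O(\delta^{1/4})$ of the end of a branch, and $\tD$ is $2$-Lipschitz in $b$.
\end{proof}

\begin{lemma}\label{lem:box}
Let $Q$ be a square of side $t^{2/3}$ containing an admissible pair. For $1\le s\le\log^3t$,
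$$
\PP\bigl(\max_Q\xi_t>s\bigr)\le Cs^{12}\bigl(G(s)+t^{-2/3}e^{-s}\bigr).
$$
\end{lemma}

\begin{proof}
We may take $s$ large. Let $\delta=ts^{-9}$, and cover $Q$ by $O(s^{12})$ squares of side $\delta^{2/3}$. In each of them pick $(a_0,b_0)$, let $v$ be its slope, and apply the first inequality of Lemma \ref{lem:sand} with $u=s^2$, so that $u\delta^{1/3}=t^{1/3}/s$. The values of $\chi$ for the pairs in the small square and for the extended pair agree up to a factor $1+O(s^{-9})$. By \eqref{eq:tilt}, outside an event of probability $Ce^{-cs^2}\le CG(s)$, a value $\xi_t>s$ in the small square forces the extended pair to have $\xi>s-C/s$. Now use \eqref{eq:D2} and $G(s-C/s)\le CG(s)$.
\end{proof}

\subsection{Distant points}

The next inequality has an error small enough to be used far in the upper tail. It allows the two geodesics to cross.

\begin{proposition}\label{prop:dec}
Let $(a_1,b_1)$ and $(a_2,b_2)$ be admissible, and suppose $\max(|a_1-a_2|,|b_1-b_2|)\ge Rt^{2/3}$, where $1\le R\le\log^{24}t$. Write $\xi_i=\xi_t(a_i,b_i)$. For all $s_1,s_2\in\R$,
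$$
\PP(\xi_1>s_1,\ \xi_2>s_2)\le\PP\bigl(\xi_1>s_1-CR^{-1/12}\bigr)\,\PP(\xi_2>s_2)+Ce^{-cR^{1/12}}.
$$
\end{proposition}

\begin{proof}
We may take $R$ large. Put $w=R^{1/4}$. The \emph{tube} of a pair $(a,b)$ with slope $v$ is $\{(x,r):0\le r\le t,\ |x-a-vr|\le wt^{2/3}\}$.

\emph{Step 1. With probability $1-Ce^{-cw^2}$, all shortest paths from $(a,0)$ to $(b,t)$ stay in the tube.}
By symmetry we consider only the right side. Let $x(r)=\lfloor a+vr+wt^{2/3}\rfloor$. If a shortest path touches that side, cutting it there and rounding the time gives
\begin{equation}\label{eq:cut}
\tD(a,0;b,t)\ge\min_{n}\tD(a,0;x(n),n)+\min_{n}\tD(x(t-n),t-n;b,t)-C,
\end{equation}
where $n$ runs over the integers in $[0,t]$. Suppose that $\tD(a,0;x(n),n)\le w^2t^{1/3}/8$ for some $n$, and take the first such $n$. The rings after time $n$ are independent of the past. So with conditional probability at least $1/2$ we have $\tD(x(n),n;x(2t),2t)\le Ct^{1/3}$, and then
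$$\tD(a,0;x(2t),2t)\le(w^2/8+C)\,t^{1/3}.$$
By \eqref{eq:tilt} the left side is centered at $w^2t^{1/3}/4+o(1)$, so this event has probability at most $Ce^{-cw^2}$. Thus the first minimum in \eqref{eq:cut} exceeds $w^2t^{1/3}/8$ with probability $1-Ce^{-cw^2}$. By time reversal, so does the second. With the same probability the left side of \eqref{eq:cut} is at most $w^2t^{1/3}/8$, and \eqref{eq:cut} fails.

\emph{Step 2. Resampling the overlap.}
The difference of the two tube axes is affine in time, and is at least $Rt^{2/3}$ in absolute value at one end. Hence the tubes can meet only during a time interval of length $4wt/(R-2w)$. Choose $[r_1,r_2]\subset[0,t]$ of length $\delta=R^{-1/2}t$ containing it. Obtain $\Pi'$ from $\Pi$ by resampling the rings with times in $[r_1,r_2]$, and let primes refer to $\Pi'$.

Choose, as a function of $\Pi$, a shortest path for the first pair and lattice points $(x_1,r_1)$, $(x_2,r_2)$ on it. Assume that it stays in its tube. The possible pairs $(x_1,x_2)$ are admissible at time $\delta$, and are covered by $O(R^{7/6})$ squares of side $\delta^{2/3}$. Let $u=R^{1/12}$, and let $M$ be the centering of $D(x_1,r_1;x_2,r_2)$. By Lemma \ref{lem:box} and a union bound,
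$$D(x_1,r_1;x_2,r_2)\ge M-Cu\delta^{1/3}$$
outside an event of probability $Ce^{-cu}$. The new rings are independent of $(x_1,x_2)$, so by \eqref{eq:D1},
$$D'(x_1,r_1;x_2,r_2)\le M+Cu\delta^{1/3}$$
outside an event of the same size. Replace the middle part of the path. Since $u\delta^{1/3}=R^{-1/12}t^{1/3}$, we get $\xi_1'\ge\xi_1-CR^{-1/12}$ with probability $1-Ce^{-cu}$.

\emph{Step 3.}
Let $\hat\xi_1'\le\xi_1'$ and $\hat\xi_2\le\xi_2$ be defined using only paths in the respective tubes. They depend on disjoint sets of rings, so they are independent. By Step 1 they equal $\xi_1'$ and $\xi_2$ with probability $1-Ce^{-cw^2}$. As $\xi_1'$ has the law of $\xi_1$, the inequality follows.
\end{proof}

\subsection{The Airy sheet in a varying direction}

Let $\mathfrak A=(\mathfrak A_k)_{k\ge1}$ be the parabolic Airy line ensemble. The Airy$_2$ process $\mathfrak A_1(y)+y^2$ is stationary and mixing. We recall the following from \cite{DOV}. The sheet $\cS$ is continuous, its law is invariant under diagonal shifts, and $\cS(x,\cdot)$ has the law of $\mathfrak A_1(\cdot-x)$. It can be coupled with $\mathfrak A$ so that, for all rational $x>0,y,y'$ and all large $k$,
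\begin{equation}\label{eq:DOV}
\cS(x,y')-\cS(x,y)=\mathfrak A[w_k\to(y',1)]-\mathfrak A[w_k\to(y,1)],\qquad w_k=\bigl(-\sqrt{k/(2x)},\,k\bigr),
\end{equation}
where brackets denote last passage across the lines. The directed landscape $\mathcal L(x,r;y,r')$ is continuous on $\{r<r'\}$, and for fixed $r'-r=\rho$ it has the law of $\rho^{1/3}\cS(x\rho^{-2/3},y\rho^{-2/3})$.

\begin{proposition}\label{prop:sheet}
Let $t\to\infty$ along a sequence. Let $(a^j,b^j)$ be finitely many admissible pairs, depending on $t$, whose mutual distances divided by $t^{2/3}$ tend to infinity, and let $\beta_j$ be their values of $\beta$. Then the fields $\xi_t(a^j+\lfloor\beta_jx\rfloor,b^j+\lfloor\beta_jy\rfloor)$ converge jointly in law, uniformly on compact sets, to independent copies of $\A$.
\end{proposition}

For one pair of fixed slope this is a theorem of \cite{ACH}. We give a proof that allows the slope to vary. Step 1 follows the approach of \cite{DOV,DV} to last passage percolation, and is included so that the uniformity can be checked.

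\begin{proof}
\emph{Step 1. Last passage percolation.}
Let $m,n\to\infty$ with $m/n$ in a compact subset of $(0,\infty)$. Let $\mu,\kappa$ correspond to $(m,n)$, and put $\mu'=1+\sqrt{n/m}$ and $\theta=2\kappa^{1/2}m^{3/4}n^{-1/4}$. For a source column $i=\theta(x+o(1))$ let
$$U_n(y)=\kappa^{-1}\bigl[L((i,1)\to(m+\lfloor\theta y\rfloor,n))-\mu-\mu'(\theta y-i)\bigr].$$
We claim that $U_n\to\cS(x,\cdot)$ in law, uniformly on compact sets and jointly for finitely many sources. By translation we may assume $x>0$.

Define $W_k(j)$ by letting $W_1(j)+\dots+W_k(j)$ be the largest total weight of $k$ disjoint up-right paths in $[1,j]\times[1,n]$. Two results are needed. By \cite[Section 6]{DNV1}, for any such sequence $(m,n)$, the lines $\kappa^{-1}[W_k(m+\lfloor\theta y\rfloor)-\mu-\mu'\theta y]$ converge to $\mathfrak A$ uniformly on compact sets. By the RSK isometry \cite{DNV2}, $L((i,1)\to(j,n))$ equals the last passage time from column $i$ of line $n$ to column $j$ of line $1$ in the array of increments of the $W_k$.

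Pass to a subsequence and a coupling in which the lines and all the $U_n$ converge almost surely. Each limit $U$ has the law of $\mathfrak A_1(\cdot-x)$. Couple $\cS$ to $\mathfrak A$ as in \eqref{eq:DOV}. Fix rationals $x'>x$ and $y<y'$, and define $w_k$ using $x'$. In the array of increments, let $\pi$ be a geodesic from the source to $y'$. If $w_k$ is on $\pi$ or to its right, the geodesic from $w_k$ to $y$ meets $\pi$. Otherwise the geodesic from $w_k$ to every $y''>y'$ meets $\pi$. Exchange the tails at a meeting point, and let $n\to\infty$ and then $k\to\infty$ along subsequences on which the same case occurs. We find that either
\begin{equation}\label{eq:quad}
U(y')-U(y)\le\cS(x',y')-\cS(x',y),
\end{equation}
or $U(y'')-U(y')\ge\cS(x',y'')-\cS(x',y')$ for all rational $y''>y'$. The second case has probability zero, because $(\cS(x',y'')-U(y''))/y''\to2(x'-x)>0$ in probability.

For $0<x'<x$ the mirror argument, with $\pi$ ending at $y$ and $y''\to-\infty$, gives the reverse of \eqref{eq:quad}. Letting $x'\to x$ shows that $U-\cS(x,\cdot)$ is constant. After adding $(x-y)^2$, both are Airy$_2$ processes, so they have the same ergodic average and the constant is zero.

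\emph{Step 2. Several wedges.}
Take one pair, with $a=0$ and slope $v=v(t)$, and define
$$\M_t(x,r;y,r')=-\chi^{-1}\tD\bigl(\lfloor vtr+\beta x\rfloor,tr;\lfloor vtr'+\beta y\rfloor,tr'\bigr).$$
We claim that for finitely many reals $x_i,y_j,f_i,g_j$,
\begin{equation}\label{eq:wedge}
\PP\bigl(f_i+\M_t(x_i,0;y_j,1)\le g_j\ \forall i,j\bigr)\longrightarrow\PP\bigl(f_i+\cS(x_i,y_j)\le g_j\ \forall i,j\bigr).
\end{equation}
Use \eqref{eq:LPP} with $h_i=va_i-\chi f_i$ and $h_j'=vb_j+\frac12(1-v^2)t-\chi g_j$, rounded. The rounding is harmless, since the right side of \eqref{eq:wedge} is continuous in $g$. Put $(m,n)=\frac t4((1+v)^2,(1-v)^2)$ and $e=\frac12(1+v,v-1)$. Up to $O(1)$,
$$u_i=\beta x_ie-\tfrac12\chi f_i(1,1),\qquad u_j'=(m,n)+\beta y_je-\tfrac12\chi g_j(1,1).$$
The gradient of $\mu$ at $(m,n)$ is the linear form $\phi(u)=\frac2{1+v}u^{(1)}+\frac2{1-v}u^{(2)}$. Set $\bar L(u\to u')=\kappa^{-1}[L(u\to u')-\phi(u'-u)]$. Since $\phi(u_j'-u_i)=t-\kappa(g_j-f_i)+O(1)$, the event $L(u_i\to u_j')\le t$ reads $\bar L(u_i\to u'_j)\le g_j-f_i+o(1)$.

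Slide the $u_i$ backward in the direction $(m,n)$ to points $\hat u_i$ in row $-\lfloor t^{3/4}\rfloor$, and the $u_j'$ forward to points $\hat u_j'$ in row $\lfloor n+t^{3/4}\rfloor$. One checks that $\theta=\beta\frac{1+v}{1-v}$. So the new points have horizontal offsets $\theta(x_i+o(1))$ and $\theta(y_j+o(1))$ from the line through $0$ and $(m,n)$. By Step 1, the variables $\bar L(\hat u_i\to\hat u_j')$ converge jointly to $\cS(x_i,y_j)$.

By superadditivity and \eqref{eq:T1}, $\bar L(\hat u_i\to\hat u'_j)\ge\bar L(u_i\to u_j')-o(1)$ in probability. Both sides have the same limit law by \eqref{eq:T2}, so their difference tends to zero in probability; this is the slow decorrelation argument of \cite{CFP}. Hence \eqref{eq:wedge} holds. Translating and rescaling gives its analogue for any times $r<r'$, with $\mathcal L$ in place of $\cS$.

\emph{Step 3. Identification of the limit.}
We use \cite[Theorem 1.3]{DZ}. It concerns random operators $\mathcal K_{r,r'}$, for rational $r\le r'$, acting on functions that take rational values on a finite set of rationals and equal $-\infty$ elsewhere. Its hypotheses are:
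\begin{itemize}
\item each $\mathcal K_{r,r'}f$ has the law of $\sup_x[f(x)+\mathcal L(x,r;\cdot,r')]$, the KPZ fixed point;
\item operators for disjoint time intervals are independent;
\item $g\le\mathcal K_{r,r'}f$ implies $\mathcal K_{r',r''}g\le\mathcal K_{r,r''}f$;
\item the operators commute with adding rational constants.
\end{itemize}
Its conclusion is that all $\mathcal K_{r,r'}f$ are given almost surely by that variational formula for a single directed landscape.

By \eqref{eq:D1}, $\M_t$ has subsequential limits $\M$ on rational arguments. Set $\mathcal K_{r,r'}f=\max_x[f(x)+\M(x,r;\cdot,r')]$, and let $\mathcal K_{r,r}$ be the identity. By Step 2 these functions extend continuously to $\R$ and satisfy the first hypothesis. The second and fourth are clear, and the third is the triangle inequality. Thus $\M_t\to\mathcal L$ in finite-dimensional distributions on rational arguments.

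Fix a compact set and a small rational $\eta>0$. Cover the set by $O(\eta^{-4/3})$ squares of side $c\eta^{2/3}$ with rational centers $(x_0,y_0)$. Apply Lemma \ref{lem:sand} with $\delta=\eta t$ and $u=\eta^{-1/6}$. With probability $1-C\eta^{-4/3}e^{-cu}$, throughout every square,
$$\M_t(x_0,\eta;y_0,1-\eta)-C\eta^{1/6}\le\M_t(x,0;y,1)\le\M_t(x_0,-\eta;y_0,1+\eta)+C\eta^{1/6}.$$
As $\mathcal L$ is continuous, $\M_t(\cdot,0;\cdot,1)\to\cS$ uniformly on compact sets. By \eqref{eq:tilt}, the field $\xi_t$ converges to $\A$.

\emph{Step 4. Independence.}
We use an argument of Lebowitz and Newman \cite{Ne}. The events $\{\xi_t(\cdot,\cdot)>s\}$ are decreasing in $\Pi$, so their indicators are associated by Harris' inequality. Let $X_1,\dots,X_k$ be such indicators from one field, and $Y_1,\dots,Y_l$ from the others. Since $\sum x_i-\prod x_i$ is nondecreasing on $\{0,1\}^k$,
$$0\le\operatorname{Cov}\Bigl(\prod X_i,\prod Y_j\Bigr)\le\sum_{i,j}\operatorname{Cov}(X_i,Y_j).$$
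The right side tends to zero, by Proposition \ref{prop:dec} with $R\to\infty$ and the continuity of $F_2$. So each limiting field is independent of the rest.
\end{proof}

\section{The oriented swap process}

\subsection{The absorbing time as a maximum}

Run the process with the rings of $\Pi$ at $1,\dots,N-1$. For an active point $z=(a,k)$ let $\tau(z)$ be the first time at which $D(a,0;N-k,t)\ge p(z)+q(z)$. Since $q-p=N-k-a$, it has the law of $L(p(z),q(z))$. We abbreviate $\xi_t(z)=\xi_t(a,N-k)$.

\begin{proposition}\label{prop:max}
For every $\sigma$, almost surely $T(\sigma)=\max_z\tau(z)$, the maximum being over the active points.
\end{proposition}

\begin{proof}
The labels $\le k$ form a TASEP on the interval, with initial height $h_0(a)=a-2p(a,k)$. They occupy the last $k$ sites exactly when $h_t(N-k)\ge N-k$. Formula \eqref{eq:var} holds for this TASEP with $0\le a\le N$ and with $D$ replaced by $D^N$, the least length of a path in $[0,N]$ that avoids the rings at $1,\dots,N-1$. Thus $T\le t$ if and only if $D^N(a,0;N-k,t)\ge p+q$ for all $a,k$.

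We claim that $D^N$ may be replaced by $D$ here. Clipping paths to $[0,N]$ shows that $D^N\le D$. Conversely, a path that visits $0$ has length at least $a+(N-k)\ge p+q$, and a path that visits $N$ has length at least $(N-a)+k\ge q+p$. So a path for $D^N$ of length less than $p+q$ stays in $[1,N-1]$, and is a path for $D$. Finally, inactive points impose no condition, because for them $p+q=|N-k-a|\le D$.
\end{proof}

Together with \eqref{eq:T1} and a union bound, this shows that for every $\sigma$,
\begin{equation}\label{eq:LLN}
\PP\bigl(|\sqrt{T(\sigma)}-\sqrt{\Lambda(\sigma)}|>C\log N\bigr)\le C/N.
\end{equation}

\subsection{Many unlikely points}

Assume \eqref{eq:H}, say $\Lambda-\Delta\ge\eps N$. Constants may now depend on this $\eps$. Call an active point \emph{relevant} if $\mu\ge\Lambda-N^{1/3}\log^2N$. Since $\mu-\max(p,q)\le3\sqrt{N\min(p,q)}$, a point with $\min(p,q)\le\eps^2N/36$ has $\mu\le\Lambda-\eps N/2$. So relevant points have $p,q\asymp N$ and $\kappa\asymp N^{1/3}$, and they are admissible at times near $\Lambda$.

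Let $t\ge\Lambda-\frac12N^{1/3}\log^2N$. An irrelevant point has $(t-\mu)/\kappa\ge c\log^2N$: it has either $\kappa\asymp N^{1/3}$, or $\kappa\le C\sqrt N$ and $t-\mu\ge cN$. Similarly $\PP(\tau>t)\le Ce^{-c\log^2N}$ by \eqref{eq:T1}. So the irrelevant points together contribute $o(1)$ to $Z_S(t)$ and to $\PP(T>t)$. As there are $O(N^{2/3})$ boxes, it follows that
$$0\le\Theta-\Lambda\le CN^{1/3}(\log N)^{2/3}.$$

Write $T_S=\max_{z\in S}\tau(z)$. If each point of $S$ is unlikely to be late, then $T_S$ has a sharp threshold at $\Theta(S)$.

\begin{proposition}\label{prop:dust}
For every $\eta\in(0,1)$ there is $K_0$ with the following property. Let $t=\Theta+O(N^{1/3})$, and let $S=S(N)$ be sets of active points with $\max_S\mu\le t-K_0N^{1/3}$. Then for large $N$:
\begin{enumerate}[(a)]
\item if $Z_S(t)\le1$, then $\PP(T_S>t+\eta N^{1/3})\le\eta$;
\item if $Z_S(t)\ge1$, then $\PP(T_S>t-\eta N^{1/3})\ge1-\eta$.
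\end{enumerate}
\end{proposition}

\begin{proof}
Discard the irrelevant points, so that in (b) we still have $Z_S(t)\ge1/2$. For each box $B$ meeting $S$, let $z_B$ minimize $(t-\mu)/\kappa$ on $B\cap S$, and let $s_B$ be the minimum. Then $cK_0\le s_B\le C\log^2N$ and $Z_S(t)=\sum_BG(s_B)$.

(a) Let $t'=t+\eta N^{1/3}$. By \eqref{eq:dict}, $T_{S\cap B}>t'$ implies $\max_B\xi_{t'}>s_B+c\eta$. Lemma \ref{lem:box} gives
$$
\PP(T_S>t')\le C\sum_Bs_B^{12}\bigl(e^{-c\eta\sqrt{s_B}}G(s_B)+N^{-2/3}e^{-s_B}\bigr)\le C\sup_{s\ge cK_0}s^{12}\bigl(e^{-c\eta\sqrt s}+e^{-s}\bigr).
$$
This is less than $\eta/2$ when $K_0$ is large. The factor $N^{-2/3}$ from \eqref{eq:T2} has just compensated for the number of boxes.

(b) Below, $o(1)$ denotes a quantity that is small when $K_0$ and $N$ are large. Since $\sum_{n\ge cK_0-1}n^{-2}<1/2$, there is an integer $n\ge cK_0-1$ such that the family $\mathcal B$ of boxes with $n\le s_B<n+1$ satisfies
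$$\sum_{B\in\mathcal B}G(s_B)\ge n^{-2}.$$
Counting boxes gives $G(n)\ge cn^{-2}N^{-2/3}$, and hence $n\le C(\log N)^{2/3}$. For $s=n+O(1)$ it also gives $N^{-2/3}e^{-s}\le e^{-n+C\sqrt n}\bar F_2(s)$. Therefore \eqref{eq:D2} becomes
\begin{equation}\label{eq:rel}
\PP(\xi>s)=(1+o(1))\bar F_2(s)\qquad\text{for }s=n+O(1).
\end{equation}

Let $t'=t-\eta N^{1/3}$. By \eqref{eq:dict}, the event $E_B=\{\tau(z_B)>t'\}$ equals $\{\xi_{t'}(z_B)>s_B'\}$, with $s_B-C\le s_B'\le s_B-c\eta$. The number $X$ of events $E_B$, $B\in\mathcal B$, that occur thus has
$$\E X\ge cn^{-3/2}e^{c\eta\sqrt n}\sum_{B\in\mathcal B}G(s_B)\ge cn^{-4}e^{c\eta\sqrt n}.$$
Take $R=n^{24}$, which is at most $\log^{24}t'$. Pairs $z_B,z_{B'}$ within distance $R(t')^{2/3}$ contribute at most $CR^2\,\E X=o(1)(\E X)^2$ to $\E X^2$.

For the other pairs use Proposition \ref{prop:dec}. By \eqref{eq:rel}, the shift by $Cn^{-2}$ changes $\PP(E_B)$ by a factor $1+o(1)$. The error $Ce^{-cn^2}$ is negligible against $\PP(E_B)\PP(E_{B'})\ge e^{-3n^{3/2}}$. Hence $\E X^2\le(1+o(1))(\E X)^2$, and $\PP(X=0)=o(1)$ by Chebyshev's inequality.
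\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first construct a profile. A box containing an active point outside $S_K$ contributes at least $G(CK)$ to a sum that equals $1$. So the number of such boxes is bounded in terms of $K$. For each integer $K\ge1$ pick one such point in each of them. Pass to a diagonal subsequence along which the number of points is eventually constant for each $K$, and all mutual distances divided by $N^{2/3}$ converge in $[0,\infty]$. Finite limiting distance is an equivalence relation, and one representative from each class gives (P1) and (P2). Every sequence of functions on $\R^2$ has a hypo-convergent subsequence, and $\Theta(S_K)$ decreases in $K$. So a further diagonal subsequence satisfies (P3) and (P4).

Now suppose that the profile exists. Let $Y$ be the double supremum in \eqref{eq:main}, fix $r\ne\gamma$, and put $t=\Theta+rN^{1/3}$.

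Let $r<\gamma$, and take a small $\eta<\gamma-r$ and a large $K$. For large $N$ we have $t+\eta N^{1/3}<\Theta(S_K)$, so $Z_{S_K}(t+\eta N^{1/3})\ge1$. Proposition \ref{prop:dust}(b) gives $\PP(T\le t)\le\eta$. Hence $\PP(T\le t)\to0$.

Let $r>\gamma$. For small $\eta$ and large $K$ we have $\Theta(S_K)<t-\eta N^{1/3}$ eventually, and Proposition \ref{prop:dust}(a) gives
\begin{equation}\label{eq:low}
\PP(T_{S_K}>t)\le\eta .
\end{equation}
Take any finite set of indices $j$. By Proposition \ref{prop:sheet} we may use a coupling in which the rescaled fields $\xi_t$ around the $z^j$ converge almost surely, uniformly on compact sets, to the $\A_j$. Let $z=z^j+\beta^j(x_N,-y_N)$ be active points with $(x_N,y_N)\to(x,y)$ and $f_N^j(x_N,y_N)$ bounded. As $p$ and $q$ are Lipschitz, $\kappa(z)/N^{1/3}\to\kappa_j$. By \eqref{eq:dict}, the event $\tau(z)>t$ reads
\begin{equation}\label{eq:loc}
\kappa_j\A_j(x,y)+f^j_N(x_N,y_N)>r+o(1).
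\end{equation}

Suppose that, for infinitely many $N$, some active point outside $S_K$ has $\tau>t$. By (P2), a subsequence of these points has a fixed $j\in J_K$ and convergent coordinates. Then \eqref{eq:loc} and (P3) give $Y\ge r$. With \eqref{eq:low}, this shows that $\liminf\PP(T\le t)\ge\PP(Y<r)$.

In the other direction, take finitely many triples $(j,x,y)$ with $f_j(x,y)>-\infty$, and use the approximating sequences from (P3). By \eqref{eq:loc}, $\limsup\PP(T\le t)$ is at most the probability that $\kappa_j\A_j(x,y)+f_j(x,y)\le r$ for all these triples. Let the triples exhaust countable dense subsets of the graphs of the $f_j$. Since the $\A_j$ are continuous, we get $\limsup\PP(T\le t)\le\PP(Y\le r)$.

It remains to see that $\max(\gamma,Y)$ is finite. Proposition \ref{prop:dust}(a), applied to all active points at time $\Theta+K_0N^{1/3}$, gives $\PP(T>\Theta+(K_0+1)N^{1/3})\le\eta$. Hence $Y<\infty$ almost surely. If $J\neq\varnothing$, then $Y>-\infty$ by (P1). If $J=\varnothing$, then each $S_K$ eventually contains all active points, and $\gamma=0$. This proves \eqref{eq:main}. Tightness follows, since every subsequence has a further subsequence that converges in law.\qed

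\subsection{Proof of Corollary \ref{cor:GOE}}

Let $e(a,k)=N-p-q=(a-p)+(k-p)$, so that $e\ge|a-k|$. Since $p\le a$ and $q\le N-a$,
\begin{equation}\label{eq:par}
\mu(a,k)\le2N-\frac{2(a-N/2)^2}N-e(a,k).
\end{equation}
The count in the corollary is $e(a_N,a_N)/2$, and $e(a,a)\le4e(a,k)$ for all $k$. If $k=a=N/2+O(N^{2/3})$ and $e=o(N^{1/3})$, then \eqref{eq:par} is an equality up to $o(N^{1/3})$.

Either side of the asserted equivalence implies \eqref{eq:H} and $\Theta\ge2N-O(N^{1/3})$. For the condition on $\sigma_N$, take $x=0$. For the convergence in law, use \eqref{eq:LLN} and then the tightness in Theorem \ref{thm:main}.

By \eqref{eq:par}, at most $Cn^{3/2}$ boxes contain a point with $\mu\ge2N-nN^{1/3}$, for $n\ge1$. Summing over $n$ shows that $\Theta\le2N+O(N^{1/3})$. It also shows that $Z_{S_K}(\Theta-KN^{1/3}/2)<1$ for large $K$ and $N$, so $\gamma=-\infty$ in every profile. Again by \eqref{eq:par}, there is only one peak. It lies within $O(N^{2/3})$ of $(N/2,N/2)$, and has $\kappa\sim2N^{1/3}$ and $\beta\sim2N^{2/3}$. We center it at $(N/2,N/2)$, using the stationarity of $\A$. Along subsequences,
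$$
\frac{T-2N}{N^{1/3}}\xrightarrow{d}X_f=\sup_x\,[2\A(x,-x)+f(x)],\qquad f(x)\le-8x^2,
$$
where $f$ is the restriction to the line $y=-x$ of the hypo-limit of $(\mu-2N)/N^{1/3}$. Off that line the hypo-limit is $-\infty$, by \eqref{eq:par}.

Let $X=2\sup_x\cS(x,-x)$, which is $X_f$ for $f(x)=-8x^2$. The shift invariance of \cite[Corollary 2.4]{BGR} says that $(D(a,0;N-a,t))_{0<a<N}$ has the law of $(D(0,0;N-2a,t))_{0<a<N}$. By Proposition \ref{prop:sheet}, the process $\cS(x,-x)$ therefore has the law of $\mathfrak A_1(-2x)$. By \cite{J2}, $2^{2/3}\sup\mathfrak A_1$ has distribution $F_1$, and hence so does $2^{-1/3}X$.

If the condition of the corollary holds, then $f(x)=-8x^2$ along every subsequence, and the convergence follows.

If it fails, there are $x$, $\eta>0$, and a subsequence along which $e(a,a)\ge\eta N^{1/3}$ for all $a$ within $\eta N^{2/3}$ of $N/2+xN^{2/3}$. Then $f(x')\le-8x'^2-\eta/4$ on an open interval. The maximizer of $\mathfrak A_1$ lies in any given open interval with positive probability. Indeed, by the Brownian Gibbs property \cite{CH}, given its values outside the interval, $\mathfrak A_1$ exceeds any level inside with positive probability. So $X_f\le X$, with strict inequality with positive probability, and the two laws differ.\qed

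\subsection{Proof of Theorem \ref{thm:unif}}

It suffices to prove the statement with $2(\sqrt T-\sqrt N)$ in place of $(T-N)/\sqrt N$. Put $n=\log N$ and $\lambda=\ell^{1/4}$. The bounds below hold with probability tending to one. For $z=(a,k)$ let $m=(a+k)/2$. Reflecting both sites and labels exchanges $p$ and $q$, so we treat only $m\le N/2$, where $p\le q$. Let
$$I=[n^8\sqrt N,\,Nn^{-3}],\qquad V(a,k)=p(a,k)-ak/N.$$

\emph{Step 1. Bounds on the permutation.}
The ratio $V(a,k)/((N-a)(N-k))$ is a martingale in $a$ for fixed $k$, and in $k$ for fixed $a$. For $\sqrt N\le M\le N/2$, two applications of Doob's inequality give
$$\E\max_{a,k\le M}V(a,k)^6\le C\,\E V(M,M)^6\le C(M^2/N)^3.$$
The last bound is Hoeffding's comparison of the hypergeometric and binomial laws. There are $O(\ell)$ dyadic scales in $[\sqrt N,N/2]\setminus I$, and $\ell\lambda^{-6}\to0$. Therefore
\begin{equation}\label{eq:U1}
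|V(a,k)|\le\lambda\max\Bigl(1,\frac{\max(a,k)}{\sqrt N}\Bigr)\quad\text{whenever }\max(a,k)\in[0,N/2]\setminus I .
\end{equation}
Bernstein's inequality and a union bound give, for all $a\ge k$,
\begin{equation}\label{eq:U2}
V(a,k)-V(k,k)\le C\sqrt{n(a-k)k/N}+Cn,\qquad |V(k,k)|\le Ck\sqrt{n/N}+Cn.
\end{equation}
The same holds with the two coordinates exchanged.

\emph{Step 2. Points with $m\le n^7\sqrt N$ have $\sqrt\tau\le\sqrt N+C\lambda$.}
Let $g=\lfloor\sqrt N\rfloor$, and suppose that $(i-1)g<a\le ig$ and $(j-1)g<k\le jg$. By \eqref{eq:U1},
$$p(a,k)\le ij+\lambda\max(i,j)\le\bar p:=\bigl\lceil\bigl(\tfrac{i+j}2+\lambda\bigr)^2\bigr\rceil .$$
Consider the TASEP started with particles at all sites $\le(i-1)g$. By monotonicity, $\tau(a,k)$ is at most the time $\tau_{ij}$ at which it has $\bar p$ particles to the right of $N-(j-1)g$. This time has the law of $L(\bar p,\bar q)$ with $\bar q=\bar p+N-(i+j-2)g$, and $\sqrt{\bar p}+\sqrt{\bar q}\le\sqrt N+\lambda+C$. By \eqref{eq:T1},
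$$\PP\bigl(\sqrt{\tau_{ij}}>\sqrt N+2\lambda+C\bigr)\le C\exp\bigl(-c\lambda(i+j)^{1/3}\bigr),$$
and the sum over $i,j\ge1$ tends to zero.

\emph{Step 3. Reduction to the diagonal.}
Let $n^7\sqrt N<m\le N/2$. By \eqref{eq:T1}, $|\sqrt\tau-\sqrt\mu|\le Cnp^{-1/6}$ for all these points. If $p<n^{12}$, then $q=N-2m+p$ gives $\sqrt\mu\le\sqrt N-n^7/2$, so $\tau<N$. Otherwise $\sqrt\tau=\sqrt\mu+O(1/n)$.

Put $\widetilde V=V-(a-k)^2/(4N)$. Then $p=m^2/N+\widetilde V$ and $q=(N-m)^2/N+\widetilde V$. By concavity of the square root,
\begin{equation}\label{eq:W}
2(\sqrt\mu-\sqrt N)\le W(a,k):=\frac{N^{3/2}\,\widetilde V}{m(N-m)}.
\end{equation}
For $a=k\in I$, the second bound in \eqref{eq:U2} shows that $p\ge n^{12}$ and that \eqref{eq:W} is an equality up to $O(1/n)$.

For general points, say with $a\ge k$, maximizing over $a-k$ in the first bound of \eqref{eq:U2} gives
$$\widetilde V\le V(k,k)+C(nk/\sqrt N)^{2/3}+Cn.$$
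As $m>n^7\sqrt N$, the last two terms contribute $O(1/n)$ to $W$. So $W(a,k)\le\max(W(k,k),0)+O(1/n)$ if $k\in I$, and $W(a,k)\le C\lambda$ otherwise, by \eqref{eq:U1}. Including the reflected half, we conclude that
$$2(\sqrt T-\sqrt N)=W^*+O(1/n),\qquad W^*=\max_{k\in I}\max\bigl(W(k,k),\,W(N-k,N-k)\bigr),$$
provided that $W^*>C\lambda$. The next step shows that this proviso holds.

\emph{Step 4. The law of $W^*$.}
For $k\in I$ and $s=k^2/N$ we have $W(k,k)=(p(k,k)-s)/\sqrt s+O(1/n)$. Realize $\sigma_N$ as the relative order of the first $N$ terms of a sequence of independent uniform points in $[0,1]^2$. Let $N^\pm$ be Poisson variables with means $N\pm\sqrt{Nn}$, independent of the points, so that $N^-\le N\le N^+$. The first $N^\pm$ points form Poisson processes.

For all $k\in I$, the $k$th smallest value of each coordinate among the first $N$ points lies between $u_k^\pm=(k\pm C\sqrt{kn})/N$. Counting points in $[0,u_k^\pm]^2$ gives
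$$\mathcal N^-(s_k^-)\le p(k,k)\le\mathcal N^+(s_k^+),\qquad s_k^\pm=(N\pm\sqrt{Nn})(u_k^\pm)^2=s+O(\sqrt s/n),$$
where $\mathcal N^\pm$ are rate $1$ Poisson processes on the half-line. Consecutive values of $s_k^\pm$ differ by $O(1)$. The opposite corner of the square gives the same bounds for $q(N-k,N-k)$, and for each sign the two corners are independent.

Thus, up to $O(1/n)$, the variable $W^*$ is bounded on each side by the larger of two independent copies of
$$\max_{s_1\le s\le s_2}\frac{\mathcal N(s)-s}{\sqrt s},\qquad s_1\sim n^{16},\quad s_2\sim Nn^{-6}.$$
By \cite{KMT}, $\mathcal N(s)-s=\mathsf B(s)+O(\log s)$ for a Brownian motion $\mathsf B$, and this error is negligible. The process $e^{-r}\mathsf B(e^{2r})$ is the stationary Ornstein--Uhlenbeck process with covariance $e^{-|r|}$. By the theorem of Darling and Erd\H os \cite{DE}, its maximum $O_R$ over an interval of length $R\to\infty$ satisfies
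$$\PP\bigl(\sqrt{2\log R}\;O_R-2\log R-\tfrac12\log\log R+\tfrac12\log\pi\le x\bigr)\to\exp(-e^{-x}).$$
Here $R\sim\frac12\log N$. In the normalization of the theorem, each corner therefore has the limiting distribution function $\exp(-\frac12e^{-x})$. The product of the two is $\exp(-e^{-x})$.\qed

\end{document}
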